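\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\bD}{\mathbf D}
\newcommand{\tB}{\tilde B}
\newcommand{\dk}{\triangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\s}{\sigma}
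\newcommand{\les}{\lesssim}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title{Global Existence for Compressible Navier--Stokes--Poisson Equations
under the Optimal Low-Frequency Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global existence and uniqueness for the compressible
Navier--Stokes--Poisson system in hybrid Besov spaces, for $N\ge2$ and
$1\le p<2N$. The low frequencies of the density perturbation need only be small
in $\dot B^{N/p-1}_{p,\infty}$, and those of the potential part of the velocity
in $\dot B^{N/p}_{p,\infty}$. This gains a full derivative over the known
critical theory. Both conditions are optimal: weakening either one, even
logarithmically, leads to norm inflation.
\end{abstract}

\section{Introduction}

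This paper deals with the Cauchy problem
\begin{equation}\label{nsp}
\left\{\begin{aligned}
&\rho_t+\dive(\rho u)=0,\\
&(\rho u)_t+\dive(\rho u\otimes u)+\nabla P(\rho)
 =\rho\nabla\phi+\mu\Delta u+(\mu+\lambda)\nabla\dive u,\\
&\Delta\phi=\rho-\bar\rho,\qquad(\rho,u)(0)=(\rho_0,u_0),
\end{aligned}\right.
\end{equation}
on $\R^+\times\R^N$, $N\ge2$. It describes a viscous electron fluid of density
$\rho$ and velocity $u$ in a fixed ion background of density $\bar\rho>0$. We
assume that $\mu>0$, $\nu:=2\mu+\lambda>0$, and that $P$ is smooth with
$P'(\bar\rho)>0$. We write $a=\rho-\bar\rho$ and
$E=\nabla\phi=\nabla\Delta^{-1}a$. The projectors onto divergence-free and
gradient fields are $\PP$ and $\QQ$.

Global classical solutions near $(\bar\rho,0)$ and their decay were studied by
Li, Matsumura and Zhang \cite{LMZ} and by Wang \cite{Wang}. Using the hybrid
Besov spaces of Danchin \cite{D00}, Hao and Li \cite{HL} proved global existence
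and uniqueness for $N\ge3$ and small data
\[
a_0\in\dot B^{N/2-5/2}_{2,1}\cap\dot B^{N/2}_{2,1},\qquad
u_0\in\dot B^{N/2-3/2}_{2,1}\cap\dot B^{N/2-1}_{2,1}.
\]
Gao and Tan \cite{GT} reached the critical index for the velocity, and Zheng
\cite{Zheng} allowed high frequencies in $L^p$. The closest result to ours is
that of Chikami and Danchin \cite{CD}; see also \cite[Theorem 1.1]{SX}. For
$N\ge2$, they require the low frequencies of $(a_0,u_0)$ to be small in
$\dot B^{N/2-2}_{2,1}\times\dot B^{N/2-1}_{2,1}$ and the high frequencies to be
small in $\dot B^{N/p}_{p,1}\times\dot B^{N/p-1}_{p,1}$. Here
$2\le p\le\min(4,\frac{2N}{N-2})$, and $p\ne4$ if $N=2$.

That condition gives $E$ and $u$ the scaling of the Navier--Stokes equations,
and one may ask whether it is the true threshold. It is not. Long plasma waves
oscillate at a nonzero frequency, so that the threshold is set by their cubic
interactions rather than their quadratic ones.

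To state the results, let $\s=N/p$, let $\dk_j$ be the homogeneous dyadic
blocks, and set
\[
\n f_{\tB^{s,s'}_r}=\big\|(2^{js}\n{\dk_jf}_{L^p})_{j\le0}\big\|_{\ell^r}
+\sum_{j>0}2^{js'}\n{\dk_jf}_{L^p},\qquad B^s_r=\tB^{s,s}_r .
\]
We omit $r$ when $r=1$, so that $B^s=\dot B^s_{p,1}$. The data are measured by
\[
\n{(a,u)}_{\cX_r}=\n a_{\tB^{\s-1,\s}_r}+\n{\QQ u}_{\tB^{\s,\s-1}_r}
+\n{\PP u}_{B_r^{\s-1}} .
\]
A \emph{solution} on $[0,T]$ is a distributional solution with $\rho>0$,
$(a,u)\in C([0,T];\cX_1)$ and $\nabla u\in L^1(0,T;B^\s)$.

\begin{thm}\label{main}
Let $N\ge2$ and $1\le p<2N$. There are $\alpha,M>0$ such that, if
\[
(a_0,u_0)\in\cX_1\quad\text{and}\quad\n{(a_0,u_0)}_{\cX_\infty}\le\alpha,
\]
then \eqref{nsp} has a unique global solution. It satisfies
\begin{gather}
\sup_{t\ge0}\n{(a,u)(t)}_{\cX_r}\le M\n{(a_0,u_0)}_{\cX_r}
\qquad(1\le r\le\infty),\label{est1}\\
\int_0^\infty\big(\n a_{\tB^{\s+1,\s}}+\n{\QQ u}_{\tB^{\s+2,\s+1}}
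+\n{\PP u}_{B^{\s+1}}\big)dt\le M\n{(a_0,u_0)}_{\cX_1}.\label{est2}
\end{gather}
\end{thm}

For $p=2$, the low-frequency indices compare as follows; a larger index is a
weaker assumption.
\[
\begin{array}{l|ccc|c}
&a_0&\QQ u_0&\PP u_0&\text{smallness in}\\ \hline
\text{Hao--Li}&N/2-5/2&N/2-3/2&N/2-3/2&\ell^1\\
\text{Chikami--Danchin}&N/2-2&N/2-1&N/2-1&\ell^1\\
\text{Theorem \ref{main}}&N/2-1&N/2&N/2-1&\ell^\infty
\end{array}
\]
For $N\ge3$ and $s>N/2$, smallness of $(a_0,u_0)$ in $H^s\times H^{s-1}$ is
therefore enough, with no further assumption on the electric field. Also, $E_0$
and $\QQ u_0$ may be arbitrarily large in $L^\infty$. An example is
$c\alpha\sum_{j=-n}^0(\nabla\psi)(2^jx)$ with $c$ small and $n$ large, where
$\hat\psi\in C_c^\infty(\R^N\setminus\{0\})$ and $\nabla\psi(0)\ne0$.

The second theorem shows that one cannot go further. Let $(\omega_j)_{j\le0}$
satisfy
\begin{equation}\label{weight}
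\omega_0=1,\qquad1\le\omega_{j+1}/\omega_j\le2^\delta\ \text{ for some }\delta<1,
\qquad\lim_{j\to-\infty}\omega_j=0 .
\end{equation}
Define $\tB^{s,s'}_r(\omega)$ by replacing $2^{js}$ with $\omega_j2^{js}$ for
$j\le0$. The choice $\omega_j=2^{\delta j}$ raises the low-frequency index by
$\delta$, but $\omega_j$ may also tend to zero arbitrarily slowly.

\begin{thm}\label{sharp}
Let $N\ge2$, $1\le p<2N$, and assume \eqref{weight}. Let $(f,s,s')$ be one of
\[
\text{\rm(i) }(a,\s-1,\s),\qquad\text{\rm(ii) }(\QQ u,\s,\s-1),\qquad
\text{\rm(iii) }(\PP u,\s-1,\s-1),
\]
where in case {\rm(iii)} we assume $N\ge3$ and $p<N$. For every $\theta>0$ there
is a smooth solution of \eqref{nsp} on some interval $[0,T]$ such that
\[
\n{f(0)}_{\tB^{s,s'}_1(\omega)}\le\theta,\qquad
\n{f(T)}_{\tB^{s,s'}_\infty(\omega)}\ge1/\theta,
\]
and such that the other two of $a,\QQ u,\PP u$ vanish at $t=0$.
\end{thm}

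\begin{rem}
In the setting of \cite{HL}, namely $N\ge3$ and $p=2$, all three low-frequency
conditions are thus optimal. Theorem \ref{sharp} rules out the estimate
\eqref{est1} in the weaker norms; it does not assert blow-up. The range $p<2N$
is the full range of local well-posedness for the barotropic Navier--Stokes
equations in $B^\s\times B^{\s-1}$ \cite{D14,CMZ,IO}. We do not study $p\ge2N$.
\end{rem}

The proof of Theorem \ref{main} removes the large oscillating transport by a
Monge--Amp\`ere change of variables. This is Brenier's polar factorization
\cite{Br}, which was applied to plasma models in \cite{BL}; it is also close to
the Lagrangian mean of \cite{AM}. One quadratic term survives, and we eliminate
it by a normal form in the sense of Shatah \cite{Sh}. Normal forms were used for
\eqref{nsp} in \cite{RS} to study the inviscid limit. High frequencies are
treated with the effective flux \cite{Hoff,Has}, and the local theory follows
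\cite{D14}. Theorem \ref{sharp} rests on the phase mixing of cylindrical plasma
oscillations found by Dawson \cite{Daw}; see also \cite{Roz}. We combine it with
rescaling as in \cite{CCT} and a modified energy as in \cite{HITW}.

Section \ref{s2} collects the estimates in Besov spaces. Section \ref{s3}
reformulates the system, and Section \ref{s4} treats the linear model. Theorems
\ref{main} and \ref{sharp} are proved in Sections \ref{s5} and \ref{s6}.

\section{Littlewood--Paley decomposition and Besov spaces}\label{s2}

Let $\dk_j=\varphi(2^{-j}D)$, with $\varphi$ radial and supported in
$\{3/4\le|\xi|\le8/3\}$, be the usual homogeneous partition of unity. Our
distributions satisfy $f=\sum_j\dk_jf$ in $\mathcal S'$. We put
$f^\ell=\sum_{j\le0}\dk_jf$, $f^h=f-f^\ell$ and $(Df)_{ik}=\partial_kf_i$. The
letter $\cR$ denotes a matrix of smooth homogeneous Fourier multipliers of
degree zero, possibly followed by $f\mapsto f^\ell$. Throughout, $N\ge2$ and
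$\s=N/p>1/2$, and constants do not depend on $r$ or $T$.

For sequences, let $|c|_r=\n{(c_j)_{j\le0}}_{\ell^r}+\sum_{j>0}|c_j|$.
Convolution with $(2^{-\delta|j|})_j$ is bounded for $|\cdot|_r$ when
$\delta>0$.

\begin{defn}
Let $Y_r=\tB^{\s,\s-1}_r$ and $Y=Y_1=B^\s+B^{\s-1}$. On $[0,T]$, set
\[
\n f_{\cN_r}=\big|(2^{j(\s-1)}\n{\dk_jf}_{L^1_TL^p})_j\big|_r,\qquad
\n f_{\cK_r}=\n f_{L^\infty_TB^{\s-1}_r}+\n{\nabla^2f}_{\cN_r}.
\]
\end{defn}

These norms decrease with $r$. We have $\cN_1=L^1_TB^{\s-1}$ and
$\n f_{B^\s}\les\n f_{\tB^{\s-1,\s}_\infty}$. The heat estimate on each block
gives
\begin{equation}\label{heat}
\n f_{\cK_r}\les\n{f(0)}_{B^{\s-1}_r}+\n{f_t-\mu\Delta f}_{\cN_r}.
\end{equation}

\begin{lem}[{\cite[Chapter 2]{BCD}}]\label{prod}
The space $B^\s$ is an algebra of continuous functions vanishing at infinity.
Smooth functions vanishing at $0$ act on it in a locally Lipschitz way. Moreover,
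\begin{gather*}
\n{gf}_{B^s}\les\n g_{B^\s}\n f_{B^s}\qquad\text{for }\max(-\s,\s-N)<s\le\s,\\
\sum_j2^{j\s}\n{[b\cdot\nabla,\dk_j]f}_{L^p}\les\n{\nabla b}_{B^\s}\n f_{B^\s}.
\end{gather*}
\end{lem}

The index $\s-1$ is interior to this range. If an operator $A$ is bounded on
$B^{\s-1\pm\delta}$, then
\begin{equation}\label{schur}
2^{j(\s-1)}\n{\dk_jA\dk_kf}_{L^p}\les2^{-\delta|j-k|}2^{k(\s-1)}\n{\dk_kf}_{L^p}.
\end{equation}
Hence multiplication by $g$ is bounded on $B_r^{\s-1}$ and on $\cN_r$, with norm
$\les\n g_{B^\s}$ and $\les\n g_{L^\infty_TB^\s}$ respectively. We use this
constantly.

\begin{lem}[cf.\ {\cite[Appendix]{D14}}]\label{comp}
Let $\Phi=\mathrm{id}+\zeta$ with $\n{D\zeta}_{B^\s}$ small. Composition with
$\Phi^{\pm1}$ is bounded on $B^\s$, $B^{\s-1}_r$ and $Y_r$. If $\zeta$ depends
continuously on time in $L^\infty$, composition also preserves time continuity
in $B^\s$ and $B^{\s-1}$.
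\end{lem}

\begin{proof}
For $0<s<1$, boundedness on $B^s$ follows by interpolation between $L^p$ and
$\dot W^{1,p}$. For $s$ in the range of Lemma \ref{prod}, the chain rule passes
from $s$ to $s+1$ and back. Interpolation covers integer $s$. So composition is
bounded on $B^\s$ and on $B^s$ for $s$ near $\s-1$, and \eqref{schur} gives
$B^{\s-1}_r$. For $Y_r$, apply this to $f^h$ and to $\nabla f^\ell$. Time
continuity follows by density and interpolation with $L^p$.
\end{proof}

If $s_1,s_2<\s$ and $s_1+s_2\ge2\s-1$, then for some $\delta>0$
\begin{equation}\label{bony}
2^{j(s_1+s_2-\s)}\n{\dk_j(\dk_kf\,\dk_lg)}_{L^p}
\les2^{-\delta(|j-k|+|j-l|)}\,2^{ks_1}\n{\dk_kf}_{L^p}\,2^{ls_2}\n{\dk_lg}_{L^p}.
\end{equation}
Indeed, if $k\le l-5$, put $\dk_kf$ in $L^\infty$; Bernstein's inequality gains
$2^{(k-l)(\s-s_1)}$. The case $l\le k-5$ is symmetric. If $|k-l|<5$, estimate
the product in $L^{\max(1,p/2)}$; the gain is
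$2^{(j-k)(s_1+s_2-\max(0,2\s-N))}$.

\begin{lem}\label{multi}
If $\n{f_i}_{\cK_\infty}\le A$ and $\n{f_i}_{\cK_r}\le A_r$ for $i=1,2,3$, then
\[
\n{f_1\nabla f_2}_{\cN_r}\les AA_r,\qquad\n{f_1\cR(f_2f_3)}_{\cN_r}\les A^2A_r .
\]
Also, $\n{f_1^\ell}_{L^3_TB^\s\cap L^\infty_TB^\s}
+\n{\nabla f_1^\ell}_{L^{3/2}_TB^\s}\les A$.
\end{lem}

\begin{proof}
Let $c_j=\sum_i2^{j(\s+1)}\n{\dk_jf_i}_{L^1_TL^p}$, so that $|c|_r\les A_r$ and
$c_j\les A$. H\"older's inequality in time gives
\[
2^{j(\s-\frac13)}\n{\dk_jf_i}_{L^3_TL^p}\les A^{\frac23}c_j^{\frac13},\qquad
2^{j(\s-\frac23)}\n{\dk_j\nabla f_i}_{L^{3/2}_TL^p}\les A^{\frac13}c_j^{\frac23}.
\]
Summing over $j\le0$ proves the last assertion. For the first product, use
\eqref{bony} with $(s_1,s_2)=(\s-\frac13,\s-\frac23)$. For the second, use it
with $(\s-\frac13,\s-\frac13)$ and then with $(\s-\frac13,\s-\frac23)$. By the
arithmetic--geometric mean inequality, the $j$-th term of the $\cN_r$ norm is
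bounded by $A$, respectively $A^2$, times $C\sum_k2^{-\delta'|j-k|}c_k$.
\end{proof}

\begin{lem}\label{null}
Let $\Gamma(\zeta,f)=\PP((D\zeta)^Tf)$. Then
\[
\nabla\Gamma(\zeta,f)=\cR(D\zeta\otimes Df),\qquad
\n{\Gamma(\zeta,f)}_{B^{\s-1}_r}\les\n{D\zeta}_{\tB^{\s-1,\s}_\infty}\n f_{Y_r}.
\]
\end{lem}

\begin{proof}
The curl of $(D\zeta)^Tf$ has entries
$\partial_k\zeta\cdot\partial_if-\partial_i\zeta\cdot\partial_kf$, which gives
the identity. For $f^h$ the bound is the multiplier estimate. For $f^\ell$, note
that $\Gamma(\zeta,f)=-\Gamma(f,\zeta)$. In
$\Gamma(\dk_k\zeta,\dk_lf^\ell)$ we may therefore put the derivative on the
factor of lower frequency. By \eqref{bony} with $s_1=s_2=\s-\frac12$, this
term contributes to the $j$-th block at most
$C2^{-\delta(|j-k|+|j-l|)}2^{k\s}\n{\dk_k\zeta}_{L^p}2^{l\s}\n{\dk_lf^\ell}_{L^p}$.
Now sum over $k$ and $l$.
\end{proof}

\section{Reformulation of the system}\label{s3}

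Rescaling $t,\rho,u,\phi$ by constants, we may assume $\bar\rho=1$. Set
$\gamma=P'(1)$ and $\cA=\mu\Delta+(\mu+\lambda)\nabla\dive$. Consider a solution
on $[0,T]$ with $\n a_{L^\infty_TB^\s}$ small. By interpolation,
$u\in L^2_TB^\s$, and hence $a_t\in L^2_TB^{\s-1}$.

Write $\det(I+M)=1+\tr M+q(M)$. The quadratic part of the polynomial $q$ is
$q_2(M,M)$, where
\[
q_2(M,M')=\tfrac12\big(\tr M\tr M'-\tr(MM')\big).
\]
The Monge--Amp\`ere equation $\det(I+D\eta)=\rho$ for a gradient field $\eta$
reads
\begin{equation}\label{MA}
\eta=\nabla\Delta^{-1}\big(a-q(D\eta)\big).
\end{equation}
By Lemma \ref{prod}, this is a contraction for $D\eta$ in a small ball of
$B^\s$, and the iterates also converge in $B^{\s-1}$. The map $a\mapsto D\eta$
is Lipschitz for each of these two norms. Thus $\eta\in C([0,T];B^\s)$ and
$\eta_t\in L^2_TB^\s$. The norms of $a$ and $D\eta$ are comparable in $B^\s$ and
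in $B^{\s-1}_r$. Define
\[
\Psi=\mathrm{id}+\eta,\qquad\Phi=\Psi^{-1}=\mathrm{id}+\zeta,\qquad
U=u\circ\Phi,\qquad m=\PP\big((D\Phi)^TU\big).
\]
Then $\zeta=-\eta\circ\Phi$ and $(\rho\circ\Phi)\det D\Phi=1$. The matrix
$D\zeta$ is symmetric, so $\zeta$ is a gradient. The pull-back of a gradient is
a gradient, whence
\[
m=\PP\big((D\Phi)^T(\PP u)\circ\Phi\big),\qquad
\PP u=\PP\big((D\Psi)^Tm\circ\Psi\big).
\]
Lemmas \ref{prod} and \ref{comp} now give, at each time,
$\n{D\zeta}_{B^\s}\approx\n a_{B^\s}$ and
\begin{equation}\label{equiv}
\n{D\zeta}_{\tB^{\s-1,\s}_r}+\n U_{Y_r}+\n m_{B^{\s-1}_r}\approx\n{(a,u)}_{\cX_r}.
\end{equation}

Let $b=(\Psi_t+u\cdot\nabla\Psi)\circ\Phi\in L^2_TB^\s$. Differentiate
$\Psi\circ\Phi=\mathrm{id}$ in time, and test the mass and momentum equations
with $\chi(t,\Psi(t,x))$, $\chi\in C_c^\infty$. This gives
\begin{equation}\label{polar}
\left\{\begin{aligned}
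&\zeta_t+b\cdot\nabla\zeta=U-b,\qquad\dive b=0,\\
&U_t+b\cdot\nabla U=V+E\circ\Phi=V-\zeta+F,
\end{aligned}\right.
\end{equation}
where $F=(E-\eta)\circ\Phi$ and
\[
V=\dive\Big(\big[\mu Du+\big((\mu+\lambda)\dive u-P(\rho)+P(1)\big)I\big]
\circ\Phi\ \operatorname{cof}D\Phi\Big)=\cA U+\gamma\Delta\zeta+\dive G .
\]
The entries of $G$ are sums of terms $H(D\zeta)\,\partial\zeta\,\partial U$ and
$H(D\zeta)\,\partial\zeta\,\partial\zeta$. Here and below, $H$ denotes various
smooth functions.

Put $M=(D\eta)\circ\Phi=(I+D\zeta)^{-1}-I$. By \eqref{MA}, the matrix $DF(I+M)$
is symmetric with trace $q(M)$. This determines the divergence and the curl of
$F$, and so
\begin{equation}\label{F}
DF=\nabla^2\Delta^{-1}q(M)+\cR(M\otimes DF).
\end{equation}
The definition of $m$ and the projection of the first equation of \eqref{polar}
give
\begin{equation}\label{b}
\PP U=m-\Gamma(\zeta,U),\qquad b=\PP U-\Gamma(\zeta,b).
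\end{equation}
The operator $\Gamma(\zeta,\cdot)$ is small on $B^{\s-1}$, on $B^\s$, and for the
seminorm $\n{\nabla\cdot}_{B^\s}$. By a Neumann series, $m$, $\PP U$ and $b$ are
continuous with values in $B^{\s-1}$ and have gradients in $L^1_TB^\s$.

For $\Theta=(D\Phi)^TU$, the equations \eqref{polar} yield Kelvin's identity
\[
\Theta_t+b\cdot\nabla\Theta-(D\Theta)^Tb
=\nabla\big(\tfrac12|U|^2-b\cdot\Theta\big)+(D\Phi)^T(V+E\circ\Phi).
\]
All the products arising in this computation are defined in $L^1_TY$ by Lemma
\ref{prod}, so it is justified by mollification. The field $(D\Phi)^TE\circ\Phi$
is a gradient, and $\Theta$ has the same curl as $m$. With $h=\dive\zeta$ and
$c=\dive U$, we arrive at
\begin{equation}\label{sys}
\left\{\begin{aligned}
&h_t-c=f,\\
&c_t+h-\gamma\Delta h-\nu\Delta c=g,\\
&m_t-\mu\Delta m=S,
\end{aligned}\right.
\end{equation}
where
\begin{align*}
f&=-\dive(b\cdot\nabla\zeta)=-b\cdot\nabla h-\tr(Db\,D\zeta),\qquad
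g=\dive(F-b\cdot\nabla U+\dive G),\\
S&=\PP\big((Dm)^Tb-b\cdot\nabla m+\dive G+D\zeta\,V\big)-\mu\Delta\Gamma(\zeta,U).
\end{align*}
The third equation is covered by \eqref{heat}. For the first two we use the
following estimates, in which $f_j=\dk_jf$.

\begin{prop}\label{lin}
There is $j_0\ge0$ with the following property. Let $(h,c)$ solve the first two
equations of \eqref{sys} with arbitrary $f,g$. Then, for $j\le j_0$,
\begin{equation}\label{low}
\n{(h_j,c_j)}_{L^\infty_TL^p}+4^j\n{(h_j,c_j)}_{L^1_TL^p}
\les\n{(h_j,c_j)(0)}_{L^p}+\n{(f_j,g_j)}_{L^1_TL^p}.
\end{equation}
If moreover $h\in L^\infty_TB^\s$, $c,\nabla b\in L^1_TB^\s$ and $\dive b=0$,
then
\begin{equation}\label{high}
\begin{aligned}
&\sum_{j>j_0}2^{j\s}\big(\n{(h_j,4^{-j}c_j)}_{L^\infty_TL^p}
 +\n{(h_j,c_j)}_{L^1_TL^p}\big)\\
&\quad\les\sum_{j>j_0}2^{j\s}\big(\n{(h_j,4^{-j}c_j)(0)}_{L^p}
 +4^{-j}\n{(f_j,g_j)}_{L^1_TL^p}\big)\\
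&\qquad+\int_0^T\big(\n{f+b\cdot\nabla h}_{B^\s}
 +\n{\nabla b}_{B^\s}\n h_{B^\s}\big)dt .
\end{aligned}
\end{equation}
\end{prop}

\section{Estimates for the linear model}\label{s4}

We prove Proposition \ref{lin}. The first step is valid for any fixed $j_0$, and
the second step chooses $j_0$.

\subsection{Low frequencies}

The symbol of the system and its eigenvalues are
\[
\mathcal M(\xi)=\begin{pmatrix}0&1\\-1-\gamma|\xi|^2&-\nu|\xi|^2\end{pmatrix},
\qquad-\frac\nu2|\xi|^2\pm i\sqrt{1+\gamma|\xi|^2-\frac{\nu^2}4|\xi|^4}.
\]
Near $\xi=0$ we therefore have
$e^{t\mathcal M}=\sum_\pm e^{\pm it}e^{t|\xi|^2\ell_\pm(\xi)}\Pi_\pm(\xi)$, with
$\ell_\pm$ and $\Pi_\pm$ smooth and $\operatorname{Re}\ell_\pm=-\nu/2$. Hence, on
a fixed annulus, each derivative of $\xi\mapsto e^{t\mathcal M(2^j\xi)}$ is
$O(e^{-c_04^jt})$ with $c_0>0$, uniformly for $j$ sufficiently negative. The
same holds for the finitely many remaining $j\le j_0$, because the spectrum of
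$\mathcal M(\xi)$ lies in the open left half-plane for $\xi\ne0$. The localized
kernel thus has $L^1$ norm $O(e^{-c_04^jt})$. Duhamel's formula gives
\eqref{low}.

\subsection{High frequencies}

The effective flux $w=c+\gamma h/\nu$ satisfies
\[
w_t-\nu\Delta w=g+\tfrac\gamma\nu(f+c)-h,\qquad
h_t+b\cdot\nabla h+\tfrac\gamma\nu h=w+(f+b\cdot\nabla h).
\]
The heat and transport estimates give, with constants independent of $j$,
\begin{align*}
4^{-j}\n{w_j}_{L^\infty_TL^p}+\n{w_j}_{L^1_TL^p}
&\les4^{-j}\big(\n{w_j(0)}_{L^p}+\n{(f_j,g_j,w_j,h_j)}_{L^1_TL^p}\big),\\
\n{h_j}_{L^\infty_TL^p}+\n{h_j}_{L^1_TL^p}
&\les\n{h_j(0)}_{L^p}
+\n{(w_j,(f+b\cdot\nabla h)_j,[b\cdot\nabla,\dk_j]h)}_{L^1_TL^p}.
\end{align*}
Add a large multiple of the first inequality to the second. If $j_0$ is large
and $j>j_0$, the terms $w_j$ and $h_j$ on the right are absorbed. Multiplying by
$2^{j\s}$, summing and using Lemma \ref{prod}, we obtain \eqref{high}.\qed

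\section{Global existence and uniqueness}\label{s5}

\subsection{Local solutions}

\begin{prop}\label{local}
There is $\alpha_1>0$ such that, if $\n{(a_0,u_0)}_{\cX_\infty}\le\alpha_1$ and
$\n{(a_0,u_0)}_{\cX_1}\le R$, then a solution exists on an interval $[0,T]$
depending only on $R$. Any two solutions with these data coincide near $t=0$.
\end{prop}

\begin{proof}
We adapt \cite[Section 2]{D14}. For $T\le1$, let
$\n{\bar u}_T=\n{\bar u}_{L^\infty_TY}+\n{\nabla\bar u}_{L^1_TB^\s}$. The heat
estimates give
$\n{\bar u}_T\les\n{\bar u(0)}_Y+\n{\bar u_t-\cA\bar u}_{L^1_TY}$.

Set $\Xi=\mathrm{id}+\int_0^t\bar u$, $J=\det D\Xi$ and $A=(D\Xi)^{-1}$. In
Lagrangian variables the density is $\rho_0/J$, and $J_t=\dive(JA\bar u)$. The
system becomes
\begin{align}
\bar u_t-\cA\bar u&=(\rho_0^{-1}-1)\cA\bar u
 +\rho_0^{-1}\dive(H_1D\bar u+H_2)+A^T\nabla\bar\phi,\label{lag1}\\
\nabla\bar\phi&=E_0-\QQ\int_0^tJA\bar u\,dt'
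 -\QQ\big((JAA^T-I)\nabla\bar\phi\big).\label{lag2}
\end{align}
Here $H_1$ and $H_2$ are smooth functions of $(D\Xi-I,a_0)$ that vanish at the
origin.

Fix a small $\delta>0$. We have $\n{a_0}_{B^\s}\les\alpha_1$,
$\n{E_0}_{B^\s}\les R$, and
\[
\n{\nabla e^{t\cA}u_0}_{L^1_TB^\s}\le C\alpha_1+CRT\le\delta
\]
for $\alpha_1$ and $T$ small. Consider the ball
$\n{\bar u-e^{t\cA}u_0}_T\le\delta$ in $C([0,T];Y)$. On this ball
$\n{D\Xi-I}_{L^\infty_TB^\s}\les\delta$ and $\n{\bar u}_{L^2_TB^\s}\le C_R$. So
\eqref{lag2} determines $\nabla\bar\phi\in C([0,T];B^\s)$ by a Neumann series.
As a function of $\bar u$, it is bounded and Lipschitz with constants $C_R$.

By Lemma \ref{prod}, the right side of \eqref{lag1} has norm at most
$C(\alpha_1+\delta)\delta+C_RT$ in $L^1_TY$. Its Lipschitz constant is at most
$C(\alpha_1+\delta)+C_RT$. Choosing $\delta$, then $\alpha_1$, then $T$ small,
we get a unique fixed point in the ball.

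By Lemma \ref{comp}, composition with $\Xi^{-1}$ yields a solution of
\eqref{nsp} with $a,E\in C([0,T];B^\s)$, $u\in C([0,T];Y)$ and
$\nabla u\in L^1_TB^\s$. Since
$\PP u_t=\PP(\rho^{-1}\cA u-u\cdot\nabla u)\in L^1_TB^{\s-1}$, we have
$(a,u)\in C([0,T];\cX_1)$.

Conversely, for any solution the condition $\nabla u\in L^1_TB^\s$ implies that
the flow satisfies $D\Xi-I\in C([0,T];B^\s)$ for small $T$
\cite[Appendix]{D14}. Its Lagrangian velocity then solves
\eqref{lag1}--\eqref{lag2} and lies in the above ball for small $T$. This proves
uniqueness.
\end{proof}

\subsection{Uniform bounds}

For a solution as in Section \ref{s3}, let $I_r=\n{(a_0,u_0)}_{\cX_r}$ and
\[
X_r(T)=\n{(D\zeta^\ell,DU^\ell,U^h,m,\PP U,b)}_{\cK_r}
+\n{D\zeta^h}_{L^\infty_TB^\s\cap L^1_TB^\s},\qquad X=X_\infty\le X_r .
\]
These quantities are finite and continuous in $T$. By \eqref{equiv}, \eqref{b}
and Lemma \ref{null}, if $I_\infty$ is small then
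\begin{equation}\label{compare}
X_r(0)\les I_r,\qquad\sup_{[0,T]}\n{(a,u)}_{\cX_r}\les X_r(T).
\end{equation}
We claim that, as long as $X$ is small,
\begin{equation}\label{apriori}
X_r\le C_0(I_r+XX_r)\qquad(1\le r\le\infty).
\end{equation}

\emph{Step 1. Terms that can be estimated directly.}
Let $\chi$ be any of $D\zeta,DU,Db,b$. By the definition of $X_r$ and Lemma
\ref{multi},
\[
\n{\chi^\ell}_{\cK_r}\les X_r,\qquad
\n{\chi^\ell}_{L^\infty_TB^\s}+\n{\chi^h}_{L^1_TB^\s}
+\n{D\zeta}_{L^3_TB^\s\cap L^\infty_TB^\s}+\n{\nabla b^\ell}_{L^{3/2}_TB^\s}\les X .
\]
It follows that
\begin{equation}\label{quad}
\n{D\zeta\otimes\nabla\chi}_{\cN_r}+\n{\nabla D\zeta\otimes\chi}_{\cN_r}\les XX_r,
\qquad\int_0^T\n{\nabla b}_{B^\s}\n{D\zeta}_{B^\s}dt\les X^2 .
\end{equation}
For the first bound, the products of $D\zeta^\ell$ and $\chi^\ell$ are covered
by Lemma \ref{multi}. In the others, put $\chi^h$ or $D\zeta^h$ in $L^1_TB^\s$,
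put the remaining factor in $L^\infty_TB^\s$, and use Lemma \ref{prod}. For the
second bound, split $b=b^\ell+b^h$.

The first bound controls $f$, $\dive G$, $D\zeta\,V$ and, by Lemma \ref{null},
$\nabla^2\Gamma(\zeta,U)$ and $\nabla^2\Gamma(\zeta,b)$ in $\cN_r$. Lemma
\ref{multi} controls $b\otimes\nabla m$, $b\cdot\nabla U^h$ and
$\dive(b\cdot\nabla U^\ell)$. Using Lemma \ref{null} for the $L^\infty_T$ norms
of $\Gamma$, we find
\begin{equation}\label{direct}
\n{(f,S,\dive G,b\cdot\nabla U^h,\dive(b\cdot\nabla U^\ell))}_{\cN_r}
+\n{(\Gamma(\zeta,U),\Gamma(\zeta,b))}_{\cK_r}\les XX_r .
\end{equation}
Hence \eqref{heat} and \eqref{b} give
\begin{equation}\label{vort}
\n{(m,\PP U,b)}_{\cK_r}\les I_r+XX_r .
\end{equation}

\emph{Step 2. The electric force.}
Put $Z_1=D\zeta^\ell$, $Z_2=D\QQ U^\ell$ and
$F_2=\nabla^2\Delta^{-1}q_2(Z_1,Z_1)$. By \eqref{F},
\[
DF-F_2=\nabla^2\Delta^{-1}\big(q(M)-q_2(Z_1,Z_1)\big)+\cR(M\otimes F_2)
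+\cR\big(M\otimes(DF-F_2)\big).
\]
The difference $q(M)-q_2(D\zeta,D\zeta)$ is a sum of terms
$H(D\zeta)\,\partial\zeta\,\partial\zeta\,\partial\zeta$. So the first two terms
on the right consist of two kinds of products. Those of the first kind contain a
factor $D\zeta^h$, which is $O(X)$ in $\cN_1$, and a multiplier of norm $O(X)$.
Those of the second kind are cubic in $Z_1$, up to a bounded multiplier, and
Lemma \ref{multi} applies. The last term is absorbed, since
$F\in L^\infty_TB^\s$ makes $\n{DF-F_2}_{\cN_r}$ finite. Thus
$\n{DF-F_2}_{\cN_r}\les XX_r$. With \eqref{direct}, this gives
\begin{equation}\label{g}
g=q_2(Z_1,Z_1)+g_1+\dive g_2,\qquad
\n{(g_1,g_2,\nabla q_2(Z_1,Z_1))}_{\cN_r}\les XX_r .
\end{equation}
By \eqref{quad}, \eqref{direct} and \eqref{g}, the right side of \eqref{high}
is $\les I_r+XX_r$.

\emph{Step 3. The normal form.}
At low frequencies it remains to treat $q_2(Z_1,Z_1)$, which we cannot bound in
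$\cN_r$. From \eqref{sys},
\[
\partial_tZ_1=Z_2+R_1,\qquad\partial_tZ_2=-Z_1+R_2,
\]
with $R_1=\nabla^2\Delta^{-1}f^\ell$ and
$R_2=\nabla^2(\gamma h+\nu c)^\ell+\nabla^2\Delta^{-1}g^\ell$. Up to terms of
norm $O(X_r)$ in $\cN_r$, we have $R_1=0$ and $R_2=\cR(Z_1\otimes Z_1)$. Since
$\n{Z_i}_{L^\infty_TB^\s}\les X$, Lemma \ref{multi} gives
$\n{Z_i\otimes R_k}_{\cN_r}\les XX_r$. Define
\[
n_1=\tfrac13q_2(Z_1,Z_1)+\tfrac23q_2(Z_2,Z_2),\qquad n_2=-\tfrac23q_2(Z_1,Z_2).
\]
Then
\begin{align*}
\partial_tn_1-n_2&=\tfrac23q_2(Z_1,R_1)+\tfrac43q_2(Z_2,R_2),\\
\partial_tn_2+n_1&=q_2(Z_1,Z_1)-\tfrac23q_2(Z_2,R_1)-\tfrac23q_2(Z_1,R_2).
\end{align*}
The $n_i$ have spectrum in a fixed ball, so
$\n{\nabla^2n_i}_{\cN_r}\les\n{\nabla n_i}_{\cN_r}$. Lemmas \ref{prod} and
\ref{multi} then give $\n{n_i}_{\cK_r}\les XX_r$.

The pair $(h-n_1,c-n_2)$ solves the first two equations of \eqref{sys} with
right sides
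\[
f-(\partial_tn_1-n_2),\qquad
g-(\partial_tn_2+n_1)+\Delta(\gamma n_1+\nu n_2).
\]
The term $q_2(Z_1,Z_1)$ has cancelled. The blocks $j\le j_0$ of both right sides
are therefore $O(XX_r)$ in $\cN_r$, and \eqref{low} yields
\[
\Big\|\sum_{j\le j_0}(h_j,c_j)\Big\|_{\cK_r}\les I_r+XX_r .
\]
Since $D\zeta=\nabla^2\Delta^{-1}h$ and $D\QQ U=\nabla^2\Delta^{-1}c$, this
bound, \eqref{high} and \eqref{vort} prove \eqref{apriori}.

\subsection{Proof of Theorem \ref{main}}

Enlarge $C_0$ so that $X(0)\le C_0I_\infty$, and take $\alpha$ small. If
$X(T)\le3C_0\alpha$, then $\n a_{L^\infty_TB^\s}\les\alpha$, so the change of
variables remains defined slightly beyond $T$. Moreover \eqref{apriori} improves
the bound to $X(T)\le2C_0\alpha$. By continuity, this bound holds on the whole
interval of existence, and then $X_r\le2C_0I_r$ for all $r$.

By \eqref{compare} we obtain \eqref{est1}. In particular, the $\cX_\infty$ norm
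stays below $\alpha_1$ and the $\cX_1$ norm stays bounded. Proposition
\ref{local} can thus be applied at every time with the same lifespan. The
solution is global and unique.

It remains to prove \eqref{est2}. We have
\[
(\nabla a)\circ\Phi=H(D\zeta)\nabla D\zeta,\qquad(Du)\circ\Phi=DU+DU\,M .
\]
The quantity $X_1$ controls $\nabla D\zeta$ and $\nabla DU$ in $L^1_TY$, and
$\nabla\operatorname{curl}U$ in $L^1_TB^{\s-1}$. By \eqref{quad}, it also
controls $\nabla(DU\,M)$ in $L^1_TB^{\s-1}$. The chain rule and Lemma \ref{comp}
give
\[
\n{(\nabla a,\nabla^2u)}_{L^1_TY}
+\n{\nabla\operatorname{curl}u}_{L^1_TB^{\s-1}}\les X_1\les I_1,
\]
which is \eqref{est2}.\qed

\section{Optimality of the low-frequency conditions}\label{s6}

Write $x=(x',x'')\in\R^2\times\R^{N-2}$. For $K,L\ge1$, we look for solutions of
\eqref{nsp} of the form
\begin{equation}\label{scale}
(a,\,Lu,\,LE)\big(t,x'/L,x''/(KL)\big).
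\end{equation}
In this section $\nabla$ stands for $(\nabla_{x'},K^{-1}\nabla_{x''})$, with
components $\nabla_i$, and $\dive,\Delta,D,\PP,\QQ,\cA$ are built from this
gradient. The symbols $\partial^\alpha$ and $H^s$ keep their usual meaning. All
constants are independent of $K$ and $L$. With $\kappa=L^{-2}$, $w=\QQ u$,
$v=\PP u$ and $a=\dive E$, the system becomes
\begin{equation}\label{resc}
\left\{\begin{aligned}
&E_t+w+\QQ(u\dive E)=0,\\
&u_t+u\cdot\nabla u-E=\kappa(\cA u-\gamma\nabla a+\cV),
\end{aligned}\right.
\qquad\cV=-\frac a{1+a}\cA u-\nabla\pi(a),
\end{equation}
where $\pi$ is smooth and $\pi(a)=O(a^2)$. We use the classical local theory in
Sobolev spaces, as in \cite{MN,LMZ}; the field $E$ is a lower order term there.
For $(E_0,u_0)\in\bigcap_sH^s$ with $\inf\rho_0>0$, it gives a smooth solution.
This solution continues as long as $\inf\rho$ stays bounded away from zero and
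$\n{(E,a,u)}_{H^k}$ stays bounded, where $k=2N+2$.

\subsection{Stability on the time scale $\eps^{-2}$}

\begin{lem}\label{stab}
Fix $\tau_0>0$, and take a sequence of parameters with $\eps\to0$ and
$\kappa=o(\eps^2)$. Let $E^*,w^*$ be gradient fields, $v^*$ a divergence-free
field, and $u^*=w^*+v^*$. Assume that, in every $H^s$ and uniformly on
$[0,\tau_0\eps^{-2}]$,
\begin{gather*}
(E^*,w^*)=O(\eps),\qquad v^*=O(\eps^2),\qquad
E^*_t+w^*+\QQ(u^*\dive E^*)=o(\eps^3),\\
\QQ(u^*_t+u^*\cdot\nabla u^*)-E^*=o(\eps^3),\qquad
\PP(u^*_t+u^*\cdot\nabla u^*)=o(\eps^4).
\end{gather*}
Suppose that $(e,y,z):=(E-E^*,\,w-w^*,\,\eps^{-1}(v-v^*))$ is $o(\eps)$ in every
$H^s$ at $t=0$. Then, for small $\eps$, the solution of \eqref{resc} exists on
$[0,\tau_0\eps^{-2}]$, and $(e,y,z)=o(\eps)$ in $H^k$ uniformly on this interval.
\end{lem}

\begin{proof}
Let $\n\cdot$ and $\ip\cdot\cdot$ be the norm and inner product of $H^k$, and
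let $\n f_\pm=\n{(1-\Delta)^{\pm1/2}f}$. Put $\bD=\partial_t+u\cdot\nabla$,
$\beta=\dive e$, $z^*=v^*/\eps$, $\tilde u=u-u^*=y+\eps z$, and
\[
\cE=\n{(e,y,z)}^2+\kappa\n\beta^2,\qquad\cD=\kappa\n{(e,y,z)}_+^2 .
\]
We work on an interval where $\cE\le\eps^2$, so that $\n{(E,u)}\les\eps$. A
quantity is called \emph{harmless} if it is bounded by
\[
C\big(\eps^2\cE+\eps\sqrt{\cE\cD}+\eps\cD\big)+o(\eps^4).
\]
Examples are $\kappa\cE$, $\kappa\eps^2$ and $o(\eps^3)\sqrt\cE$.

\emph{Step 1. The error equations.}
Since $\PP(u\cdot\nabla u)=\PP(u\cdot\nabla v+v\cdot\nabla w)$, we have, up to
terms that are $o(\eps^3)$ in every $H^s$,
\begin{equation}\label{err}
\begin{aligned}
e_t+y&=-\QQ(u\dive e+\tilde u\dive E^*),\\
y_t-e&=-\QQ(u\cdot\nabla\tilde u+\tilde u\cdot\nabla u^*)
 +\kappa(\nu\Delta y-\gamma\Delta e+\QQ\cV),\\
z_t&=-\PP(u\cdot\nabla z+z\cdot\nabla w+\tilde u\cdot\nabla z^*+z^*\cdot\nabla y)
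 +\kappa(\mu\Delta z+\eps^{-1}\PP\cV).
\end{aligned}
\end{equation}
For any vector fields $\chi$ and $f$,
\begin{equation}\label{ident}
\begin{aligned}
\QQ(\chi\cdot\nabla f-\chi\dive f)&=\QQ(f\cdot\nabla\chi-f\dive\chi),\\
\PP(\chi\cdot\nabla f)&=-\PP((D\chi)^Tf)\quad\text{if }f=\QQ f .
\end{aligned}
\end{equation}
Apply these identities to $\partial^\alpha f$ and use Leibniz' rule. It follows
that both left sides have $H^k$ norm $\les\n\chi\n f$. Consequently
\begin{equation}\label{mat}
\begin{gathered}
\bD e=-y+r_1,\qquad\bD y=e+r_2+\kappa(\nu\Delta y-\gamma\Delta e+\QQ\cV),\\
\bD z=r_3+\kappa(\mu\Delta z+\eps^{-1}\PP\cV),\qquad
\n{r_i}\les\eps\sqrt\cE+o(\eps^3).
\end{gathered}
\end{equation}
We also use the standard bound
\begin{equation}\label{transp}
|\ip{u\cdot\nabla f}g+\ip f{u\cdot\nabla g}|\les\eps\n f\n g .
\end{equation}

To estimate $\cV$, write $\partial^\alpha(\frac a{1+a}\cA u)$ as
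$\frac a{1+a}\cA\partial^\alpha u$ plus a commutator, and take one derivative
out of the first term. Since $\n a_{W^{1,\infty}}+\n u_{W^{2,\infty}}\les\eps$,
Moser's estimates give
\begin{equation}\label{V}
\n\cV_-\les\eps\n{(E,u)}_+\les\eps\big(\eps+\n{(e,y)}_++\eps\n z_+\big).
\end{equation}
The mass equation gives
\[
\bD\beta+\dive y=-a\dive y-\beta\dive u^*-\tilde u\cdot\nabla\dive E^*+o(\eps^3).
\]
By the same estimates, the right side has norm
$\les\eps\n{(e,y,z)}_++o(\eps^3)$. Taking inner products in this equation and in
\eqref{err}, we obtain, modulo harmless terms,
\begin{align}
\tfrac12\tfrac d{dt}\big(\n e^2+\n y^2+\gamma\kappa\n\beta^2\big)
 +\nu\kappa\n{\nabla y}^2&\le\cC_1,\label{en1}\\
\tfrac12\tfrac d{dt}\n z^2+\tfrac\mu2\kappa\n{\nabla z}^2
 &\le\cC_2+C\kappa\n{\nabla(e,y)}^2,\label{en2}
\end{align}
where
\begin{align*}
\cC_1&=-\ip{u\dive e+\tilde u\dive E^*}e
 -\ip{u\cdot\nabla\tilde u+\tilde u\cdot\nabla u^*}y,\\
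\cC_2&=-\ip{u\cdot\nabla z+z\cdot\nabla w+\tilde u\cdot\nabla z^*+z^*\cdot\nabla y}z .
\end{align*}

\emph{Step 2. Dissipation of $e$.}
Let $\cG=(1-\kappa\Delta)^{-1}$ and $\cS=I-\cG$. Then
$\n{\cS f}\le\min(\n f,\sqrt\kappa\n{\nabla f})$, and
\[
[\cG,u\cdot\nabla]e=\kappa\cG\sum_i\big(\nabla_i(\nabla_iu\cdot\nabla\cG e)
+\nabla_iu\cdot\nabla\nabla_i\cG e\big).
\]
Moser's estimate bounds both $\sqrt\kappa\n{\nabla u\otimes\nabla\cG e}$ and
$\kappa\n{\nabla u\otimes\nabla^2\cG e}$ by $C\eps\sqrt\cD$. So
$\ip{[\cG,u\cdot\nabla]e}y$ is harmless. By \eqref{mat}, \eqref{transp} and
\eqref{V}, we have modulo harmless terms
\begin{equation}\label{en3}
\begin{aligned}
\tfrac d{dt}\ip{\cS e}y
&=\ip{\cS e}{(1-\kappa\gamma\Delta)e}+\kappa\nu\ip{\cS e}{\Delta y}-\ip{\cS y}y\\
&\ge\tfrac12\min(1,\gamma)\kappa\n{\nabla e}^2-C\kappa\n{\nabla y}^2 .
\end{aligned}
\end{equation}

\emph{Step 3. The cubic terms.}
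Expand $\cC_1$ and $\cC_2$ by Leibniz' rule. Some terms carry $k+1$ derivatives
on one of $e,y,z$. In these, one derivative can be moved to the undifferentiated
factor. For the terms pairing $y$ with $y$, or $z$ with $z$, integrate by parts.
For $e$, use in addition $f\dive f=\dive(f\otimes f)-\frac12\nabla|f|^2$, valid
for gradients. For the terms pairing $y$ with $z$, use \eqref{ident}.

Now substitute $u^*=w^*+\eps z^*$, $\tilde u=y+\eps z$ and $w=w^*+y$. We obtain
linear combinations, with bounded coefficients, of integrals
\[
\Lambda=\int\partial^{\alpha_1}f_1\,\partial^{\alpha_2}f_2\,\partial^{\alpha_3}f_3\,dx,
\qquad|\alpha_i|\le k,\quad\sum|\alpha_i|\le2k+1 .
\]
At least two of the $f_i$ are components of $e,y,z$. The remaining one may
instead be a component of $E^*,w^*,z^*$ or of their first derivatives.
Sobolev's embedding gives $|\Lambda|\les\prod\n{f_i}\les\eps\cE$. So the terms
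with an additional coefficient $\eps$ are harmless. Among the others, each term
of $\cC_1$ has three factors from $e,y,E^*,w^*$, and each term of $\cC_2$ has
exactly one.

Express these factors through $y\pm ie$ and $w^*\pm iE^*$. Every factor then
satisfies
\[
\bD f_j=i\varpi_jf_j+g_j+\kappa h_j,
\]
with $\varpi_j=\mp1$ for these combinations and $\varpi_j=0$ for $z$ and $z^*$.
Hence $\varpi=\varpi_1+\varpi_2+\varpi_3$ is \emph{odd}. For the errors,
\eqref{mat} and \eqref{V} give
\[
\n{g_j}\les\eps\sqrt\cE+o(\eps^3),\qquad\n{h_j}_-\les\eps+\n{(e,y,z)}_+ .
\]
For the approximate fields, the hypotheses give $\n{g_j}\les\eps^2$ and $h_j=0$.

We claim that $\frac d{dt}\Lambda-i\varpi\Lambda$ is harmless. The terms with
$g_j$ are harmless by the bound on $\Lambda$. After integration by parts, the
transport terms produce only $\dive u$ and the commutators
$[\partial^{\alpha_j},u\cdot\nabla]$. These give quartic integrals with at most
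$k$ derivatives on each factor and at most $2k+2$ in total. Since $k=2N+2$, the
two factors of lowest order can be put in $L^\infty$. These terms are thus
$\les\n u\prod\n{f_i}\les\eps^2\cE$. Finally, write $h_1=h'+\dive h''$ with
$\n{(h',h'')}\les\n{h_1}_-$ and integrate by parts. The term with $h_1$ is
bounded by
\[
C\kappa\n{h_1}_-\big(\n{f_2}_+\n{f_3}+\n{f_2}\n{f_3}_+\big)
\les\eps\cD+\kappa\eps^3,
\]
and likewise for $h_2$ and $h_3$. This proves the claim. As $\varpi\ne0$, each
$\cC_i$ is the time derivative of a quantity $O(\eps\cE)$, plus harmless terms.

\emph{Step 4. Conclusion.}
Add \eqref{en1}, $-\delta_1$ times \eqref{en3}, and $\delta_2$ times
\eqref{en2}, with fixed $0<\delta_2\ll\delta_1\ll1$. Including the corrections
of Step 3, we obtain a functional $\tilde\cE\approx\cE$. Young's inequality
gives, for small $\eps$,
\[
\tfrac d{dt}\tilde\cE+c_0\cD\le C\eps^2\tilde\cE+o(\eps^4).
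\]
By Gronwall's lemma, $\cE=o(\eps^2)$ for $t\le\tau_0\eps^{-2}$. This closes the
assumption $\cE\le\eps^2$. Since $\cE$ controls $\n a$ for fixed $\kappa$, the
solution exists on the whole interval.
\end{proof}

\subsection{Approximate solutions}

Let $K\to\infty$ along the sequence. By dominated convergence, $\QQ$ converges
strongly on every $H^s$ to the gradient projector in the variable $x'$,
extended by zero on the last $N-2$ components. Let $(r,\vartheta)$ be polar
coordinates in $x'$, with unit vectors $e_r,e_\vartheta$. The limit projector is
the identity on \emph{radial} fields, that is, on fields $f(r,x'')e_r$. Fix a
nonzero real function $g(r,x'')$ that is smooth and compactly supported in
$\{r>0\}$. Put $\tau=\eps^2t$.

\emph{Plasma waves.}
Take $v^*=0$ and $Z=w^*+iE^*$. Then $\PP(u^*_t+u^*\cdot\nabla u^*)=0$, and the
other two equations in Lemma \ref{stab} read
\[
Z_t+iZ-\cB(Z,Z)=o(\eps^3).
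\]
Here $\cB$ is the symmetric real-bilinear map with
$\cB(Z,Z)=-\QQ(w^*\cdot\nabla w^*+iw^*\dive E^*)$.

Let $W(\tau)e_r$ be a smooth radial field, compactly supported in $\{r>0\}$. Set
\[
Z=\eps Z_1+\eps^2Z_2+\eps^3Z_3,\qquad Z_1=e^{-it}\QQ(We_r).
\]
The $Z_n$ are trigonometric polynomials in $t$, defined at fixed $\tau$ as
follows. The function $\cB(Z_1,Z_1)$ contains only the harmonics $1$ and
$e^{\pm2it}$. So $(\partial_t+i)Z_2=\cB(Z_1,Z_1)$ has a solution with the same
harmonics. Let $e^{-it}\cC_K$ be the $e^{-it}$ harmonic of $2\cB(Z_1,Z_2)$, and
solve $(\partial_t+i)Z_3=2\cB(Z_1,Z_2)-e^{-it}\cC_K$ harmonic by harmonic. Then
\[
Z_t+iZ-\cB(Z,Z)=\eps^3e^{-it}\big(\QQ(W_\tau e_r)-\cC_K\big)+O(\eps^4).
\]

As $K\to\infty$, $\cC_K$ converges in every $H^s$, uniformly for
$\tau\le\tau_0$, to the expression computed with the limit operators. On radial
fields, identified with their amplitudes, the limit of $\cB$ is
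\[
\cB(Z,Z)=-\frac12(Z+\bar Z)Z_r-\frac{Z^2-\bar Z^2}{4r}.
\]
In the limit, $Z_2=W_2e^{-2it}+W_0+W_{-2}e^{2it}$ with
\[
W_2=-\frac i2WW_r-\frac{iW^2}{4r},\qquad W_0=\frac i2\bar WW_r,\qquad
W_{-2}=-\frac{i\bar W^2}{12r}.
\]
The limit of $\cC_K$ therefore has amplitude
\[
-\frac12(WW_0)_r-\frac12\big(\bar W\partial_rW_2+\bar W_0W_r\big)
-\frac{WW_0}{2r}+\frac{\bar W\,\overline{W_{-2}}}{2r}
=-\frac i{12}\frac{|W|^2}{r^2}W .
\]
This is Dawson's frequency shift \cite{Daw}. The hypotheses of Lemma \ref{stab}
thus hold with
\[
W=\varsigma\,g\exp\big(-i\tau g^2/(12r^2)\big),\qquad
(w+iE)(0)=\eps\varsigma\,\QQ(ge_r),\qquad v(0)=0 .
\]
We take $\varsigma=i$ in case (i) and $\varsigma=1$ in case (ii).

\emph{Vortices.}
In case (iii), take $E^*=w^*=0$ and $v^*=\eps^2\PP W(\tau)$, where now
\[
W=ge_\vartheta+g\cos(\vartheta-\tau g/r)\,e_3 .
\]
The limit projector annihilates $W$, and
$W_\tau+(g/r)\partial_\vartheta W=-(g^2/r)e_r$ is radial. Hence
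$\PP(v^*_t+v^*\cdot\nabla v^*)=o(\eps^4)$, while
$\QQ(v^*\cdot\nabla v^*)=O(\eps^4)$. Lemma \ref{stab} applies with the data
$E(0)=0$, $u(0)=v^*(0)$.

\subsection{Proof of Theorem \ref{sharp}}

In cases (i), (ii), (iii), let $\mathsf f$ be $E/\eps$, $w/\eps$, $v/\eps^2$
respectively. Let $\mathsf F$ be the corresponding field $E$, $\QQ u$, $\PP u$
of the solution \eqref{scale} of \eqref{nsp}. Put $(\iota,s_0)=(1,\s)$ in cases
(i) and (ii), and $(\iota,s_0)=(2,\s-1)$ in case (iii). Then $s_0>0$. The norms
in the theorem are equivalent to norms $\tB_r^{s_0,s_1}(\omega)$ of $\mathsf F$
with $s_1\le s_0+1$.

Fix $\theta'>0$. For $n\to\infty$, choose
\[
L=2^n,\qquad K=\omega_{-n}^{-1/N},\qquad
(\eps L)^\iota K^{(N-2)/p}\,\omega_{-n}=\theta' .
\]
Then $K\to\infty$ and $\eps L\to\infty$, so $\kappa=o(\eps^2)$. Also
$(\eps L)^\iota\le\theta'L^\delta$, so $\eps\to0$. If $\dk^K_j$ denotes the
dyadic blocks built from $\nabla$, a change of variables gives
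\begin{equation}\label{blocks}
\omega_{-n}2^{(j-n)s_0}\n{\dk_{j-n}\mathsf F}_{L^p}
=\theta'2^{js_0}\n{\dk_j^K\mathsf f}_{L^p}.
\end{equation}

The field $\mathsf f(0)$ is $\QQ$ or $\PP$ applied to a fixed test function.
Hence $\n{\dk^K_j\mathsf f(0)}_{L^p}\le C_l\min(1,2^{-jl})$ for every $l$,
uniformly in $K$. By \eqref{weight}, we have
$\omega_{j-n}\le\max(1,2^j)\omega_{-n}$ for $j\le n$, and
$2^{j-n}\le2^j\omega_{-n}$. Summing \eqref{blocks}, we obtain
\[
\n{\mathsf F(0)}_{\tB_1^{s_0,s_1}(\omega)}
\les\theta'\sum_j\max(1,2^j)2^{js_0}\n{\dk^K_j\mathsf f(0)}_{L^p}\les\theta' .
\]
We fix $\theta'$ so that the initial norm in the theorem is at most $\theta$.

Given $\tau>0$, choose $T_n\in2\pi\mathbb Z$ with $\eps^2T_n\to\tau$, and apply
Lemma \ref{stab} with $\tau_0=\tau+1$. In cases (i) and (ii), $\mathsf f(T_n)$
converges in $L^2$ to $f_\tau e_r$. In case (iii), its third component converges
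to $f_\tau$. Here
\[
f_\tau=g\cos(\vartheta_0-\tau\psi),\qquad
(\vartheta_0,\psi)=\begin{cases}(0,\,g^2/(12r^2))&\text{in cases (i), (ii)},\\
(\vartheta,\,g/r)&\text{in case (iii)}.\end{cases}
\]
Denote this limit by $\mathsf f_\tau$, and let $\dk'_j$ be the dyadic blocks in
$x'$. For fixed $j\ge0$ we have $\omega_{j-n}\ge\omega_{-n}$. By \eqref{blocks}
and Fatou's lemma,
\[
\liminf_{n\to\infty}\n{\mathsf F(T_n)}_{\tB_\infty^{s_0,s_1}(\omega)}
\gtrsim\theta'\sup_{j\ge0}2^{js_0}\n{\dk'_j\mathsf f_\tau}_{L^p}.
\]

It remains to show that the right side is unbounded in $\tau$. Suppose it is
bounded. The $\mathsf f_\tau$ are uniformly bounded and have a common compact
support, and $s_0>0$. So
$\n{\mathsf f_\tau(\cdot+h)-\mathsf f_\tau}_{L^2}\to0$ as $h\to0$ in
$\R^2\times\{0\}$, uniformly in $\tau$.

Since $\psi$ is nonzero and compactly supported, there are a small ball
$\mathcal O$ and a vector $d\in\R^2\times\{0\}$ such that $g\ne0$ and
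$0<d\cdot\nabla_{x'}\psi<2\pi$ on $\mathcal O$. Taylor's formula and the
Riemann--Lebesgue lemma give
\[
\lim_{\tau\to\infty}\int_{\mathcal O}
|\mathsf f_\tau(x+d/\tau)-\mathsf f_\tau(x)|^2dx
=2\int_{\mathcal O}g^2\sin^2\big(\tfrac12d\cdot\nabla_{x'}\psi\big)dx>0,
\]
a contradiction. Choosing a suitable $\tau$, and then $n$ large, makes the norm
at time $T_n$ larger than $1/\theta$.\qed

\end{document}
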